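\documentclass[aps,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\OP}{\vec{\psi}}
\newcommand{\SG}{\vec{\sigma}}
\newcommand{\M}{\vec{m}}
\newcommand{\U}{\vec{u}}
\newcommand{\X}{\vec{\xi}}
\newcommand{\CT}{\vec{\Theta}}
\newcommand{\F}{{\cal F}}
\begin{document}

\title{Analytic auxiliary field correlations with a non-trivial autocorrelation exponent in the ordering kinetics of the $O(n)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazenko and Wickham made the gaussian auxiliary field correlation function $f(x)$ of the $O(2)$ model analytic through order $x^4$ by including fluctuations about the ordering field. In two dimensions this moved the autocorrelation exponent to $\lambda=1.468$, far from the simulation value $1.171$. We show that their series of counterterms cannot make $f$ fully analytic at any finite order, and we give a different, two-term counterterm which does so for every $n\geq2$ in two and three dimensions. The resulting $f$ has a positive spectrum, and the vortex correlation function is analytic at the origin. The single coupling is fixed by a matching condition that uses no data. For $n=d=2$ we prove that this theory gives $1.14<\lambda\leq3-2G=1.168\ldots$, where $G$ is Catalan's constant.
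\end{abstract}
\maketitle

\section{Introduction}

A quenched system with $O(n)$ symmetry orders by eliminating its vortices, strings or monopoles \cite{BRAY}. Most analytical work on this process represents the defects as zeros of a gaussian auxiliary field $\M$, so that everything follows from the normalized correlation function $f$ of that field. It has been difficult to obtain from one such theory both a smooth $f$, which is needed for defect correlations, and a realistic autocorrelation exponent $\lambda$. The theory of Ohta, Jasnow and Kawasaki (OJK) \cite{OJK} has a smooth $f$ but gives $\lambda=d/2$. The self-consistent theory of Refs.~\cite{M90,LMa}, which we call the original theory, gives $\lambda=1.172$ for $n=d=2$, against $1.171$ in simulations \cite{LEE}. Its $f$, however, contains logarithms at small scaled distance $x$. They produce a divergence in the defect-defect correlation function $\tilde g(x)$ \cite{LMb} which is absent from the data \cite{MG,NOI}.

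Mazenko and Wickham \cite{MW} observed that a term $\CT$ can be transferred between the equation for the ordering field and the equation for the fluctuations about it. They proposed a series for $\CT$ and used its first terms to cancel the logarithms through order $x^2$, and then through order $x^4$. The divergence disappeared, but $\lambda$ rose to $1.269$ and then to $1.468$. They left open the effect of further terms, and judged it unlikely that a gaussian theory could be both smooth and quantitatively accurate for exponents. Later work took other routes. A post-gaussian theory \cite{WM} enforces analyticity through order $x^2$. Conservation of topological charge leads to the OJK form for $f$ near defects, which is then used alongside a different function for order-parameter correlations \cite{MWb}. An expansion about OJK gives corrections to the exponents in perturbation theory \cite{M00}.

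In this paper we keep the framework of Ref.~\cite{MW} and show that the two requirements are compatible. With a suitable $\CT$ the hypergeometric functions cancel from the closure, leaving a cubic equation for $f$. We prove that this equation has a solution which is analytic to all orders and positive definite, and we bound its exponent. For $n=d=2$ the bounds lie within $3\%$ of the simulation value. These are exact statements about a gaussian closure. The closure itself remains an uncontrolled approximation to the dynamics \cite{YOS}.

We recall the quantities involved. At late times there is one length $L(t)\sim t^{1/2}$, and the order-parameter correlation function $C(12)=\langle\OP(1)\cdot\OP(2)\rangle$ at equal times is a function $\F$ of $x=r/L$. Here $1$ stands for $({\bf r}_1,t_1)$ and $r=|{\bf r}_1-{\bf r}_2|$. The exponent $\lambda$ is defined by
\be
C(r=0,t_1,t_2)\sim[L(t_2)/L(t_1)]^{\lambda},\qquad t_1\gg t_2 .
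\ee
For point defects $(n=d)$ of number density $n_0$, the equal-time correlation function of the topological charge is $n_0\delta({\bf r})+L^{-2n}\tilde g(x)$.

Sections II and III set out the model and the separation of the fields. In Section IV we introduce the counterterm, derive the equation for $f$, and show why the earlier series cannot be completed. Section V treats the fluctuations. Section VI contains the existence proof and the bounds on $\lambda$, and Section VII compares the theories and states what remains open.

\section{Model}

The non-conserved, $n$-component order parameter evolves at zero temperature according to
\be
\partial_t\OP=\nabla^2\OP-\frac{\partial V}{\partial\OP}.
\label{tdgl}
\ee
We take $n\geq2$. The potential is $O(n)$ symmetric, with its minimum at $|\OP|=1$ and curvature $q_0^2$ there. Following Refs.~\cite{M90,LMa,MW} we write
\be
\OP=\SG[\M]+\U,\qquad \nabla_m^2\SG=\frac{\partial V}{\partial\SG},
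\ee
where $\SG=A(m)\hat m$ is the profile of a defect of unit charge. Outside the cores $m$ is of order $L$, and to leading order
\be
\SG=\hat m,\qquad \nabla_m^2\SG=-(n-1)\,\hat m/m^2 .
\label{bulk}
\ee

\section{Separation of the equations of motion}

For any $\CT$, Eq.~(\ref{tdgl}) splits into \cite{MW}
\begin{align}
\vec B&\equiv\partial_t\SG-\nabla^2\SG+\nabla_m^2\SG-\CT=0,\label{B}\\
\partial_t\U&=\nabla^2\U-q_0^2\,\hat m\,(\hat m\cdot\U)-\CT ,\label{u}
\end{align}
where (\ref{u}) is written to leading order in $\U$ and $1/L$. The conditions imposed in Ref.~\cite{MW} are that $\CT$ be built from $\M$ alone, be odd in $\M$, and be of order $L^{-2}$ in the scaling regime. The counterterms used there are also longitudinal, so that they drive the massive component of $\U$, which then stays of order $L^{-2}$. We keep all four properties.

The closure consists of taking $\M$ to be a homogeneous, isotropic gaussian field with independent components, and replacing (\ref{B}) by
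\be
\langle\vec B(1)\cdot\SG(2)\rangle=0 .
\label{constraint}
\ee
Each component has variance $S_0(t)\propto L^2$ and normalized correlation function $f(12)$. We set $L^2=4t$ and $S_0^{(2)}=\langle[\nabla\M]^2\rangle/n$.

\section{Analysis of the ordering field}

\subsection{Choice of $\CT$}

Our counterterm is
\be
\CT=3\left\{[\nabla\SG]^2\,\SG+S_0^{(2)}\nabla_m^2\SG\right\}
+\frac{b}{L^2}\left(n-\frac{m^2}{S_0}\right)\SG ,
\label{theta}
\ee
with $b$ a constant. It has the four properties just listed. The combination in braces, with coefficient one, occurs in Mazenko's expression for the longitudinal fluctuation \cite{M00}. We will see that with coefficient three it cancels the source of the logarithms exactly. The second term then supplies a regular non-linearity.

\subsection{Gaussian averages}

Write $\vartheta=f\partial_f$, and let primes on $\F$ denote derivatives with respect to $f$. The standard result for $\F=\langle\hat m(1)\cdot\hat m(2)\rangle$ is \cite{BP,LMa}
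\be
\F=c_0\,f\,F\!\left[\tfrac12,\tfrac12;\tfrac n2+1;f^2\right]\equiv\sum_{j\geq0}c_jf^{2j+1},
\qquad c_j>0,\qquad\sum_jc_j=1 .
\label{F}
\ee
Since the hypergeometric series decreases term by term with $n$, $c_0$ is at least its $n=2$ value, $\pi/4$. For $n=2$, comparison of coefficients gives
\be
\vartheta^2\F=\gamma^2\F,\qquad \F+\vartheta\F=fK(f),
\label{n2}
\ee
where $\gamma^2=1/(1-f^2)$ and $K$ is the complete elliptic integral of modulus $f$.

We need three further averages, for $|f|<1$. Put $\X=\M/\sqrt{S_0}$ and $\rho=|\X(1)|$, and let $\langle\cdots\rangle_\xi$ denote an average at fixed $\X(1)=\X$. In such an average $\X(2)$ has mean $f\X$ and variance $1-f^2$ per component. For any $h$ we therefore have Mehler's relation
\be
\vartheta\langle h(\X(2))\rangle_\xi=N\langle h(\X(2))\rangle_\xi=\langle (Nh)(\X(2))\rangle_\xi,
\qquad N=-\nabla_\xi^2+\X\cdot\nabla_\xi .
\label{mehler}
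\ee
In particular $\langle\hat m(2)\rangle_\xi=\varphi(\rho)\hat\xi$, where $\varphi$ is smooth and odd, and
\be
\vartheta\varphi=-\varphi''-(n-1)\frac{\chi}{\rho^2}+\rho\varphi',
\qquad\chi\equiv\rho\varphi'-\varphi={\cal O}(\rho^3).
\label{phi}
\ee
The remaining average over $\rho$ has weight $\rho^{n-1}e^{-\rho^2/2}$, and $\F=\langle\varphi\rangle$. Because $\varphi$ vanishes linearly, the integrals below converge at $\rho=0$ even for $n=2$. The cores thus do not contribute at leading order, and (\ref{bulk}) may be used.

First, average (\ref{phi}). The terms $-\varphi''-(n-1)\varphi'/\rho+\rho\varphi'$ times the weight form a total derivative, so
\be
(n-1)\langle\varphi/\rho^2\rangle=\vartheta\F .
\label{av1}
\ee
This is the average used in the original theory.

Second, a factor $e^{-\epsilon\rho^2/2}$ keeps the joint distribution gaussian and changes the variance of $\X(1)$ to $1/(1+\epsilon)$. Hence
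$\langle e^{-\epsilon\rho^2/2}\varphi\rangle=(1+\epsilon)^{-n/2}\F\big(f/\sqrt{1+\epsilon(1-f^2)}\big)$.
Differentiating at $\epsilon=0$ gives
\be
\langle(n-\rho^2)\varphi\rangle=(f^2-1)\,\vartheta\F .
\label{av2}
\ee

The third average involves $\nabla\X(1)$. This is independent of $\X(1)$, and its covariance with the corresponding component of $\X(2)$ is $\nabla f$. For any polynomial $\Pi$, Wick's theorem reads
\be
\langle\Pi(\nabla\X(1))\,h(\X(2))\rangle_\xi
=\langle[\bar\Pi(\nabla f\otimes\nabla_\xi)h](\X(2))\rangle_\xi,
\qquad\bar\Pi(v)=\langle\Pi(\nabla\X+v)\rangle .
\label{wick}
\ee
The braces in (\ref{theta}) equal $\hat\xi\rho^{-2}\Pi$. Here $\Pi$ is $P_{\alpha\beta}\nabla\xi_\alpha\cdot\nabla\xi_\beta$ minus its mean, and $P$ projects transversally to $\hat\xi$. The operator in (\ref{wick}) is then $[\nabla f]^2P_{\alpha\beta}\partial_\alpha\partial_\beta$. Each derivative can be taken outside $\langle\cdots\rangle_\xi$ at the cost of a factor $1/f$, and
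\[
\hat\xi\cdot P_{\alpha\beta}\partial_\alpha\partial_\beta(\varphi\hat\xi)
=\hat\xi\cdot\nabla_\xi^2(\varphi\hat\xi)-\varphi''=(n-1)\chi/\rho^2 .
\]
The average of the braces with $\SG(2)$ is therefore $(n-1)[\nabla f]^2f^{-2}\langle\chi/\rho^4\rangle$. To evaluate it, apply $\vartheta-1$ to (\ref{av1}) and use (\ref{phi}) with $\varphi''=\chi'/\rho$:
\[
f^2\F''=(n-1)\left\langle-\frac{\chi'}{\rho^3}-(n-1)\frac{\chi}{\rho^4}+\frac{\chi}{\rho^2}\right\rangle .
\]
An integration by parts gives $-\langle\chi'/\rho^3\rangle=(n-4)\langle\chi/\rho^4\rangle-\langle\chi/\rho^2\rangle$, the boundary term being ${\cal O}(\rho^{n-1})$. Thus, for every $n\geq2$,
\be
f^2\F''=-3(n-1)\langle\chi/\rho^4\rangle .
\label{av3}
\ee
Combining (\ref{av2}) and (\ref{av3}) we arrive at
\be
\langle\CT(1)\cdot\SG(2)\rangle=-[\nabla f]^2\F''+\frac{b}{L^2(t_1)}(f^3-f)\,\F' .
\label{thetaav}
\ee

\subsection{Order-parameter correlations}

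By (\ref{av1}), the terms of (\ref{constraint}) that do not involve $\CT$ are
\[
\F'\left[\partial_{t_1}f-\nabla^2f-f/S_0(t_1)\right]-[\nabla f]^2\F'' .
\]
When (\ref{thetaav}) is subtracted, $\F''$ cancels and the positive factor $\F'$ can be divided out. The constraint becomes
\be
\partial_{t_1}f=\nabla^2f+\frac{af+bf^3}{4t_1},\qquad a\equiv\frac{L^2}{S_0}-b .
\label{twotime}
\ee
As in Refs.~\cite{LMa,MW}, it is used in two regimes. For $t_1\gg t_2$ the cubic term is negligible (see Section VI\,D), and
\be
\lambda=d-\frac a2\equiv\frac d2+\delta .
\label{lambda}
\ee
At equal times $\partial_{t_1}f=-xf_x/L^2$, and
\be
\nabla_x^2f+xf_x+af+bf^3=0,\qquad f(0)=1 .
\label{cubic}
\ee
No coefficient in (\ref{cubic}) is singular at $f=1$. At $x=0$ the equation gives $-\nabla_x^2f=L^2/S_0$, which is the usual normalization $S_0^{(2)}=1$. For $b=0$ and $a=d$ it has the OJK solution $e^{-x^2/2}$.

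Rapid decay at large $x$ supplies one relation between $a$ and $b$. To obtain a second, write (\ref{cubic}) as
\be
\nabla_x^2\F+x\F_x+a\,\vartheta\F=f_x^2\F''-bf^3\F' .
\label{compare}
\ee
With zero on the right this is the equation of the original theory, in which (\ref{lambda}) also holds. The right side is the difference between the non-linearity we have removed and the one we have added. The exchange is meant to repair short distances, so we require this difference to vanish at zero wavenumber:
\be
b\int d^dx\,f^3\F'=\int d^dx\,f_x^2\F'' .
\label{match}
\ee
This condition is part of the definition of the theory. Integrating (\ref{compare}) over space shows that it is equivalent to the sum rule
\be
\delta=\frac d2\left[1-\frac{\int d^dx\,\F}{\int d^dx\,\vartheta\F}\right],
\label{sumrule}
\ee
which the original theory obeys identically. Equations (\ref{cubic}) and (\ref{sumrule}) form an eigenvalue problem with no adjustable parameter.

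\subsection{Obstruction to the earlier series}

Reference \cite{MW} treats $n=2$ with
\be
\CT=\frac{\omega_0}{L^2}\SG+\sum_{\ell=1}^{\ell_{max}}\omega_\ell[\nabla\M]^{2(\ell-1)}\nabla_m^2\SG .
\label{series}
\ee
We show that {\em for no finite $\ell_{max}$ and no values of the $\omega_\ell$ is there a scaling solution which is analytic at $x=0$ and for which $f$ and $f_x$ decay faster than exponentially}. As always, $f(0)=1$ and $|f|<1$ for $x>0$. The boundary condition of Ref.~\cite{MW} is gaussian decay, so that construction cannot be completed at any finite order.

If $\Pi$ is a polynomial in $[\nabla\X]^2$, then $\bar\Pi(v)$ is a polynomial in $|v|^2$. By (\ref{wick}) the scaling equation therefore has the form
\be
\nabla_x^2\F+x\F_x+\omega_0\F+\sum_{k=0}^{\ell_{max}-1}\alpha_kf_x^{2k}H_k=0,
\qquad H_k=\langle\rho^{-2}\hat\xi(1)\cdot(\nabla_\xi^2)^k\hat\xi(2)\rangle,
\label{hier}
\ee
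with constants $\alpha_k$. The distribution $(\nabla_\xi^2)^k\hat\xi$ is homogeneous of degree $-2k$, so (\ref{mehler}) gives $H_{k+1}=-(\vartheta+2k)H_k$. Also $H_0=\vartheta\F$ and $\vartheta\gamma^2=2\gamma^2(\gamma^2-1)$. It follows from (\ref{n2}) that $H_k=A_k\F+B_k\vartheta\F$, where $A_k$ and $B_k$ are polynomials in $\gamma^2$ and $A_0=0$. Since $f^2\F''=\gamma^2\F-\vartheta\F$, multiplying (\ref{hier}) by $f^2$ gives $U\F+W\vartheta\F=0$, with
\begin{align*}
U&=\omega_0f^2+f_x^2\Big[\gamma^2+f^2\sum_{k\geq1}\alpha_kf_x^{2k-2}A_k\Big],\\
W&=f(\nabla_x^2f+xf_x)-f_x^2+f^2\sum_{k\geq0}\alpha_kf_x^{2k}B_k .
\end{align*}

Suppose that $f$ is analytic at $x=0$. Then $U$ and $W$ are meromorphic there. By (\ref{n2}), $\vartheta\F/\F$ diverges like $\ln(1/x)$, which no meromorphic function does. Hence $W$, and with it $U$, vanishes identically near the origin. For $x>0$, Eq.~(\ref{hier}) is a regular analytic differential equation for $f$, so $U=0$ for all $x>0$.

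At large $x$ the square bracket in $U$ tends to one. Thus $|f_x|\leq\kappa|f|$ for some constant $\kappa$. Since $f$ is analytic and not identically zero, $|f|$ is bounded below by a positive multiple of $e^{-\kappa x}$. This contradicts the assumed decay.

\section{Analysis of the fluctuations}

For $n=2$, Ref.~\cite{MW} takes $\U$ and $\M$ to be jointly gaussian and derives a test which eliminated one of its three candidate theories. Define equal-time scaling functions by $\langle\CT(1)\cdot\SG(2)\rangle=F_\Theta/L^2$, $\langle\U(1)\cdot\SG(2)\rangle=F_u/L^2$ and, for one component, $\langle u_i(1)u_i(2)\rangle=F_{uu}/L^4$. The result of that analysis at $x=0$ is
\be
F_u(0)=-\frac{F_\Theta(0)}{q_0^2},\qquad
F_{uu}(0)=-\left[\frac{\Omega}{q_0^2}+\frac2\pi F_u(0)\right]F_u(0),
\ee
where $\Omega=L^2\langle\nabla_m\cdot\CT\rangle/\langle\nabla_m\cdot\SG\rangle$. One must have $F_u(0)$ finite and $F_{uu}(0)\geq0$.

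In our case $f=1-\bar px^2/2+\cdots$ with $\bar p=(a+b)/d$. Equations (\ref{n2}) and (\ref{thetaav}) then give the finite value $F_\Theta(0)=-\bar p$. The braces in (\ref{theta}) average to zero at fixed $\M$ and do not contribute to $\Omega$. The second term gives $\Omega=b\langle\rho(n-\rho^2)\rangle/\langle\rho\rangle=-b$. Therefore
\be
F_{uu}(0)=\frac{\bar p}{q_0^4}\left(b-\frac{2\bar p}{\pi}\right).
\label{fuu}
\ee
In two dimensions this is positive if $(\pi-1)b>a$, which we verify in Section VI\,C.

\section{Solution of the non-linear eigenvalue problem}

After rescaling, (\ref{cubic}) is the Haraux--Weissler equation, whose positive, rapidly decaying solutions at fixed $a$ are well studied \cite{HW}. Here we must also satisfy (\ref{sumrule}) and show that $f$ is a covariance. We obtain both by seeking a superposition
\be
f_\nu(x)=\int_1^\infty\nu(dp)\,e^{-px^2/2},
\label{mix}
\ee
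where $\nu$ is a probability measure with mean $\bar p$. Every such function decreases monotonically and has a positive Fourier transform. From now on $d=2$ or $3$.

\subsection{Existence}

We first bound the right side of (\ref{sumrule}) evaluated on $f_\nu$, which we call $\delta[\nu]$. By (\ref{F}),
\be
\delta[\nu]=\frac d2\,\frac{\sum_js_je_jw_j}{\sum_je_jw_j},\qquad
s_j=\frac{2j}{2j+1},\qquad e_j=c_j(2j+1)^{1-d/2},
\label{deltanu}
\ee
where
\be
w_j=\left(\frac{2j+1}{2\pi}\right)^{d/2}\int d^dx\,f_\nu^{2j+1}
=\int\frac{d^dx}{(2\pi)^{d/2}}\left[f_\nu\!\left(\frac{x}{\sqrt{2j+1}}\right)\right]^{2j+1}.
\ee
The last integrand is the power mean, of order $1/(2j+1)$, of $e^{-px^2/2}$. It is non-increasing in $j$ and is at least the geometric mean $e^{-\bar px^2/2}$. Hence
\be
1\geq w_0\geq w_1\geq\cdots\geq\bar p^{\,-d/2}.
\label{w}
\ee
The $s_j$ increase with $j$, so the factors $w_j$ can only lower their weighted mean. Thus
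\be
\bar p^{\,-d/2}\delta_*\leq\delta[\nu]\leq\delta_*\equiv\frac d2\,\frac{\sum_js_je_j}{\sum_je_j}.
\label{dstar}
\ee
Since $s_0=0$, $s_j<1$, $e_0=c_0$ and $e_j\leq c_j$, we have $\delta_*\leq(d/2)(1-c_0)<1/3$.

Next we invert the operator ${\cal L}=\nabla_x^2+x\partial_x+d-2\delta$. For $q\geq1$ and $0<z\leq1$ put
\[
D=q(1-z)+z,\qquad E=D^{-d/2}e^{-qx^2/2D}.
\]
With $p=q/D$, both $(\nabla_x^2+x\partial_x+d)E$ and $-2z\partial_zE$ equal $(p-1)(px^2-d)E$. So ${\cal L}(z^{\delta-1}E)=-2\partial_z(z^\delta E)$, and for $\delta>0$
\be
{\cal L}\,\frac12\int_0^1dz\,z^{\delta-1}E=-e^{-qx^2/2}.
\label{inverse}
\ee
The cube $f_\nu^3$ has the form (\ref{mix}), with the threefold convolution $\nu_3$ in place of $\nu$. This measure is supported on $q\geq3$ and has mean $3\bar p$. Given $\nu$, set $\delta=\delta[\nu]$ and define $b$ by
\be
\frac b2\int\nu_3(dq)\,I(q)=1,\qquad I(q)=\int_0^1dz\,z^{\delta-1}D^{-d/2}.
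\label{bdef}
\ee
Let $T\nu$ be the distribution of $p=q/D\in[1,q]$ under the probability measure $\frac b2z^{\delta-1}D^{-d/2}dz\,\nu_3(dq)$. It has a finite mean, so $f_{T\nu}$ is twice continuously differentiable, and (\ref{inverse}) gives
\be
{\cal L}f_{T\nu}=-bf_\nu^3 .
\label{T}
\ee
A fixed point of $T$ therefore solves both (\ref{cubic}) and (\ref{sumrule}).

Let ${\cal K}$ be the set of probability measures on $[1,\infty)$ with $\bar p\leq15$. We check that $T$ maps ${\cal K}$ into itself. Setting $x=0$ in (\ref{T}) shows that the mean of $T\nu$ is $1+(b-2\delta)/d$. The function $I(q)$ is convex and decreasing, so Jensen's inequality gives $b\leq2/I(45)$.

For $d=2$ we use $I(q)\geq\int_0^1dz/D=\ln q/(q-1)$. The new mean is at most $1+44/\ln45<13$.

For $d=3$ we use $\delta\leq1/3$, $D\leq q$ and $\int_0^1z^{-1/2}D^{-3/2}dz=2/q$. These give
\[
I(q)\geq\frac2q+q^{-3/2}\int_0^1\left(z^{-2/3}-z^{-1/2}\right)dz=\frac2q+q^{-3/2}.
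\]
The new mean is at most $16-15/(1+2\sqrt{45})<15$.

The set ${\cal K}$ is convex. It is tight and closed under weak convergence, hence compact. On ${\cal K}$ the functional $\delta[\nu]$ is continuous, by dominated convergence in (\ref{deltanu}), and it is bounded away from zero by (\ref{dstar}). For bounded continuous $h$, the integral $\int_0^1z^{\delta-1}D^{-d/2}h(q/D)\,dz$ is bounded and continuous in $q$, and is continuous in $\delta$ uniformly in $q$. Convolution is also weakly continuous. So $b$ and $T\nu$ depend continuously on $\nu$, and the Schauder--Tychonoff theorem provides a fixed point.

The same proof works if $\delta[\nu]$ is replaced by any constant in $(0,1/3]$, that is, if (\ref{match}) is dropped and $\lambda$ is prescribed.

\subsection{Small and large distances}

At a fixed point, $f$ is a twice continuously differentiable solution of (\ref{cubic}) on all of $\mathbb{R}^d$, including the origin. Classical solutions of an elliptic equation which is analytic in all its arguments are real analytic \cite{MORREY}. Being radial, {\em $f$ has a convergent expansion in powers of $x^2$}. There are no logarithms at any order.

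Changing variables from $z$ to $p$ shows that $\nu=T\nu$ has density
\be
\frac b2\,(1-1/p)^{\delta-1}p^{d/2-2}\int_{q>p}\nu_3(dq)\,(1-1/q)^{-\delta}q^{-d/2}.
\ee
The integral is a positive constant for $p<3$. The endpoint $p=1$ thus controls (\ref{mix}) at large $x$, and
\be
\F\simeq c_0f\sim x^{d-2\lambda}e^{-x^2/2}.
\ee
This is the boundary condition imposed in Refs.~\cite{LMa,MW}.

For $n=d=2$ the gaussian formulae for the defects are \cite{LMb}
\be
\tilde g(x)=\frac{1}{4\pi^2x}\frac{d}{dx}\frac{f_x^2}{1-f^2},\qquad n_0L^2=\frac{\bar p}{2\pi}.
\label{g}
\ee
Both $f_x^2$ and $1-f^2$ are analytic in $x^2$ with simple zeros at the origin, so $\tilde g$ is analytic there too. Writing $f=1+f_2x^2+f_4x^4+\cdots$, Eq.~(\ref{cubic}) gives $4f_2=-(a+b)$ and $16f_4=-(2+a+3b)f_2$. Hence
\be
\frac{\tilde g(0)}{(n_0L^2)^2}=\frac12-\frac{3f_4}{f_2^2}=-\frac14-\frac{3(1+b)}{2(a+b)}.
\label{g0}
\ee

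\subsection{Bounds on the exponent}

Equation (\ref{dstar}) gives $d/2<\lambda\leq d/2+\delta_*$ for all $n\geq2$. For $n=d=2$ we can be explicit. Here $e_j=c_j$, and (\ref{n2}) together with $\int_0^1K(f)\,df=2G$ yields
\be
\delta_*=1-\sum_j\frac{c_j}{2j+1}=1-\int_0^1\frac{\F}{f}\,df=2-2G=0.16806\ldots
\ee

For a lower bound put $Q=w_0\bar p$, so that $1\leq w_0/w_j\leq Q$ by (\ref{w}). Equation (\ref{deltanu}) can be written as $\delta c_0w_0=\sum_{j\geq1}(s_j-\delta)c_jw_j$. Every term is positive. Replacing $w_j$ by $w_0/Q$ and using $c_0=\pi/4$ gives
\be
\delta\left[1+\frac\pi4(Q-1)\right]\geq\delta_* .
\label{lower}
\ee

It remains to bound $Q$. Integrating (\ref{cubic}) over the plane gives $b=6\delta w_0/w_1$. Therefore
\be
6\delta\leq b\leq6\delta Q,\qquad \bar p=1-\delta+\frac b2\leq1-\delta+3\delta Q .
\label{bb}
\ee
At a fixed point, $w_0=\int\nu(dp)/p=(b/2\delta)\int\nu_3(dq)/q$. For $q\geq3$ and $\delta<0.17$,
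\[
qI(q)=\sum_{j\geq0}\frac{(1-1/q)^j}{j+\delta}
\geq\frac1\delta+\sum_{j=1}^4\frac{(2/3)^j}{j+0.17}>\frac1\delta+0.9 .
\]
Inserting this in (\ref{bdef}) gives $w_0(1+0.9\,\delta)\leq1$, that is, $Q(1+0.9\,\delta)\leq\bar p$. With (\ref{bb}) we obtain
\be
Q\leq\frac{1-\delta}{1-2.1\,\delta}.
\label{Q}
\ee
If $\delta\leq0.14$, then $Q<1.22$ and the left side of (\ref{lower}) is below $0.165$, which is impossible. {\em Every fixed point for $n=d=2$ thus has}
\be
1.14<\lambda\leq3-2G=1.16806\ldots
\label{result}
\ee

It follows from (\ref{bb}) and (\ref{Q}) that $1.66<a<1.72$ and $0.84<b<1.30$. Then $(\pi-1)b>1.79>a$, so the variance (\ref{fuu}) is positive. The ratio (\ref{g0}) lies between $-1.42$ and $-1.32$.

\subsection{Unequal times}

We now justify (\ref{lambda}). Denote the solution of (\ref{cubic}) by $f_s$, and solve (\ref{twotime}) forward from $f=f_s(r/L(t_2))$. Consider
\[
\bar f=Z\,f_s\!\left(\frac{r}{\sqrt{2(t_1+t_2)}}\right),\qquad
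Z=\left[\frac{4t_1t_2}{(t_1+t_2)^2}\right]^{a/4}\leq1 .
\]
It has the same initial value, and for $t_1\geq t_2$
\[
(\partial_{t_1}-\nabla^2)\bar f=\frac{a\bar f}{4t_1}+\frac{b\bar f^3}{2(t_1+t_2)Z^2}\geq\frac{a\bar f+b\bar f^3}{4t_1}.
\]
By the comparison principle $0\leq f\leq\bar f\leq Z$. Since $a>0$, the integral $J=\int_{t_2}^\infty bZ^2\,dt_1/4t_1$ is finite. A second comparison gives $f_{lin}\leq f\leq e^Jf_{lin}$, where $f_{lin}$ solves (\ref{twotime}) without the cubic term. At $r=0$ one has $f_{lin}\sim(t_1/t_2)^{a/4-d/2}$. As $c_0f\leq\F\leq f$, this proves (\ref{lambda}).

This is the sense in which $\lambda$ is computed in Refs.~\cite{LMa,MW}. The forward solution, however, is not itself a space-time covariance. To see this, let $\tau=\ln(t_1/t_2)$ and $M_j(\tau)=(t_1t_2)^{-d/4}\int d^dr\,f^j$, so that $4M_1'=-2\delta M_1+bM_3$. Equation (\ref{cubic}) says that $\partial_\tau f$, at fixed $t_1t_2$, vanishes at $\tau=0$. Hence $M_1'(0)=M_3'(0)=M_1''(0)=0$. A positive definite $M_1(|\tau|)$ would then be constant, whereas it decays.

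It is therefore worth exhibiting an actual field with the same $f_s$ and the same $\lambda$. Let $\hat f_k(t)$ be the Fourier transform of $f_s(r/L(t))$, and put
\[
\Gamma_k(t)=t^{a/4}e^{-k^2t},\qquad
Y_k(t)=\frac{\hat f_k(t)}{\Gamma_k^2(t)}=t^\delta\int\nu(dp)\left(\frac{8\pi}{p}\right)^{d/2}e^{2k^2t(1-1/p)} .
\]
Define
\be
\hat f_k(t_1,t_2)=\Gamma_k(t_1)\Gamma_k(t_2)\,\frac{2Y_k(t_1)Y_k(t_2)}{Y_k(t_1)+Y_k(t_2)} .
\label{field}
\ee
This kernel is positive definite because $1/(Y+Y')=\int_0^\infty e^{-sY}e^{-sY'}ds$. It equals $[\hat f_k(t_1)\hat f_k(t_2)]^{1/2}$ times the hyperbolic secant of $\frac12\ln[Y_k(t_1)/Y_k(t_2)]$. Time derivatives of $\ln Y_k$ are polynomially bounded in $k$, and all moments of $\hat f_k$ are finite. So (\ref{field}) defines a gaussian field whose covariance is infinitely differentiable in space and time.

At equal times this covariance reduces to $f_s$. By symmetry $\partial_{t_1}$ is then half the total time derivative, so (\ref{constraint}) holds exactly. For $t_1>t_2$, (\ref{field}) is the transform of $2f_{lin}$ divided by $1+Y_k(t_2)/Y_k(t_1)$, and $Y_k(t_2)/Y_k(t_1)\leq(t_2/t_1)^\delta$ uniformly in $k$. The field thus has exponent $\lambda$. Moreover
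\[
\left|\left(t_1\partial_{t_1}+k^2t_1-\frac a4\right)\hat f_k(t_1,t_2)\right|
\leq\left(\frac{t_2}{t_1}\right)^{\delta}(\delta+2k^2t_1)\,\hat f_k(t_1,t_2),
\]
so it satisfies (\ref{constraint}) to leading order for $t_1\gg t_2$. These are the two regimes in which the closure is used.

\section{Discussion}

Table \ref{tbl} compares the gaussian theories for $n=d=2$. The three modified theories of Ref.~\cite{MW} miss the simulation value of $\lambda$ by between $8\%$ and $25\%$, and none is analytic to all orders. The counterterm (\ref{theta}) removes every logarithm from $f$ and misses by less than $3\%$. The loss of accuracy found in Ref.~\cite{MW} is thus a feature of the counterterms chosen there, and is not forced by smoothness or by gaussian statistics. Porod's law is retained, since it follows from (\ref{F}) and $1-f\propto x^2$.

\begin{table}[h]
\caption{Smoothness of $f$ and the exponent $\lambda$ for $n=d=2$. The entries for Refs.~\cite{LMa,MW} follow from the eigenvalues published in Ref.~\cite{MW}.}
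\label{tbl}
\begin{tabular}{lcc}
\hline\hline
Theory & $f$ analytic through & $\lambda$\\
\hline
OJK \cite{OJK} & all orders & $1$\\
Original theory \cite{LMa} & fails at $x^2$ & $1.172$\\
Ref.~\cite{MW}, $\omega_0\neq0$, $\omega_2=0$ & $x^2$ & $1.269$\\
Ref.~\cite{MW}, $\omega_0=0$, $\omega_2=-1$ & $x^2$ & $0.967$\\
Ref.~\cite{MW}, $\omega_0,\omega_2\neq0$ & $x^4$ & $1.468$\\
This work & all orders & between $1.14$ and $1.169$\\
Simulation \cite{LEE} & & $1.171$\\
\hline\hline
\end{tabular}
\end{table}

Positivity of the spectrum, whose importance for gaussian closures was stressed in Ref.~\cite{YOS}, is a further gain. If a covariance has $1-f\simeq|f_2|x^2$ at small $x$, then $1-f\leq|f_2|x^2$ everywhere, because $1-\cos y\leq y^2/2$. For $n=2$ the original theory has $1-f=|f_2|x^2[1+1/(d|\ln x|)+\cdots]$ \cite{MW}. Its $f$ is therefore not the covariance of any field.

Several limitations remain. We have not proved that the fixed point is unique, although (\ref{result}) holds for all fixed points. The condition (\ref{match}) is a prescription and has not been derived from (\ref{tdgl}). Some such prescription is unavoidable, since Section VI\,A shows that analyticity and positivity allow any $\lambda$ in $(d/2,\,d/2+1/3]$. The field (\ref{field}) does not satisfy the constraint at general intermediate values of $t_1/t_2$.

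Finally, $\tilde g(0)$ is still too negative, as it was in Ref.~\cite{MW}, since the data suggest a value near zero. No gaussian field can remove this discrepancy entirely. In terms of spectral moments, the middle expression in (\ref{g0}) is $\frac12-3\langle k^4\rangle/4\langle k^2\rangle^2$, which never exceeds $-\frac14$ (see Ref.~\cite{BD} for the charge correlations of gaussian zeros). For this quantity, corrections to gaussian statistics such as those begun in Ref.~\cite{WM} are still needed.

\end{document}
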